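# Fractional gradient constraints: integrable Lagrange multipliers and the rate of localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrange multiplier of the constraint $|D^su|\le g$, $0<s<1$, has been known to exist only as a finitely additive measure. We prove that for $g\equiv1$ and a source in $H^{1-s}$ it can be taken to be an integrable function, and we prove its uniqueness under mild conditions. In dimension at least two the exponent $1-s$ is optimal. For general data we prove strong convergence to the local problem as $s\to1$, with an error bound. For symmetric operators and sources that are measures, the rate is $\sqrt{1-s}$, and this is sharp.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz open set. Let $0<s\le 1$ and put $\alpha=1-s$ throughout. The Riesz fractional gradient is $D^sv=D(I_\alpha v)$, where $I_\alpha$ is the Riesz potential, and $D^1=D$.

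The space $H^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$. It consists of the functions of $H^s(\mathbb R^N)$ that vanish a.e. outside $\Omega$. Set
$$X_s=\{v\in H^s_0(\Omega):D^sv\in L^\infty(\mathbb R^N)\},\qquad \mathbb K_s=\{v\in X_s:|D^sv|\le g\text{ a.e.}\}.$$
Integrals and norms are over $\mathbb R^N$ unless stated otherwise. The hypotheses of Azevedo, Rodrigues and Santos [1] are:

**(H)** $A$ is a measurable matrix field with $|A|\le a^*$ and $A\xi\cdot\xi\ge a_*|\xi|^2$, $a_*>0$. The threshold $g$ is measurable with $0<g_*\le g\le g^*$. The data are $f\in L^1(\Omega)$ and $F\in L^1(\mathbb R^N)^N$.

Under (H) there is a unique $u=u_s\in\mathbb K_s$ solving the variational inequality [1, Theorem 3.1]
$$\ell(v)\le \ell(u)\quad\forall v\in\mathbb K_s,\qquad\text{where }\ \ell(v)=\int_\Omega fv+\int (F-AD^su)\cdot D^sv. \tag{1.1}$$
A *multiplier* is a $\lambda$ such that
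$$\lambda\ge0,\qquad \lambda(g-|D^su|)=0,\qquad \langle\lambda,D^su\cdot D^sv\rangle=\ell(v)\quad\forall v\in X_s. \tag{1.2}$$
Here $\lambda$ may be a function, or only a *charge*, that is, an element of $L^\infty(\mathbb R^N)'$.

### 1.2 Previous results

Extending [12], the paper [1] proves two main theorems.

* A charge multiplier exists under (H) [1, Theorem 3.5].
* For $f=0$, along a subnet $s\to1$, $u_s\to u_1$ in $H^t_0(\Omega)$ for $t<1$, and the charges converge weakly* [1, Theorem 4.3].

The sequel [2] extends both to degenerate operators with lower-order terms, including the Monge–Kantorovich case $A\equiv0$. There too the multipliers are charges and the convergence has no rate.

Campos and Rodrigues [6] obtain strong convergence of $D^su_s$, without a rate, when the convex sets converge in a generalised Mosco sense. For gradient constraints they verify this for the special thresholds $g_s=I_{1-s}g$. Bungert and del Teso [5] prove a rate $\sqrt{1-s}$ for the fractional Laplacian without constraint.

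For $s=1$ more is known. Brezis [4] found a unique bounded multiplier in elasto-plastic torsion, and $L^p$ multipliers were obtained in [7, 3]. The search for a fractional counterpart is raised in [1, Remark 2.2 and the discussion after it]. To my knowledge, no previous result for $s<1$ gives a multiplier that is a function, its uniqueness, or a rate for the constrained problem.

### 1.3 New results

**Theorem A (integrable multipliers).** Let $0<s<1$, $g\equiv1$, $F=0$ and $f\in H^{1-s}(\mathbb R^N)$. Suppose that either $A$ is Lipschitz and satisfies (H), or $A\equiv0$. Let $u$ solve (1.1).

1. There is a multiplier $\lambda\in L^1(\mathbb R^N)\cap L^2_{\rm loc}(\Omega)$ that vanishes outside $\Omega$. Every charge multiplier coincides on $C_0(\mathbb R^N)$ with such a multiplier.
2. If $A\not\equiv0$, then $D^su\in H^1_{\rm loc}(\Omega)$.
3. If $A\not\equiv0$, the $L^1$ multiplier is unique whenever $\{x\in\Omega:|D^su|<1\}$ has positive measure. This condition always holds if $N\le2$, or if $f\in C^{0,\beta}_{\rm loc}(\Omega)$ for some $\beta>1-s$.

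In particular, fractional elasto-plastic torsion ($A=\mathrm{Id}$, $f$ constant in $\Omega$) has exactly one integrable multiplier, in every dimension and every Lipschitz domain.

**Theorem B (sharpness of the hypotheses).** Let $0<s<1$, $A=\mathrm{Id}$ and $F=0$. In each of the following classes there are data for which $u_s\in C_c^\infty(\Omega)$ and no function is a multiplier.

1. $N\ge2$, $g\equiv1$, and $f\in C^{0,\beta}(\mathbb R^N)\cap H^\beta(\mathbb R^N)$ for all $0<\beta<1-s$.
2. $N\geq 1$, $f\in C_c^\infty(\mathbb R^N)$, and $g$ smooth with $0<g_*\le g\le g^*$.

**Theorem C (localisation).** Assume (H) and $3/4\le s<1$. Put $S_\varepsilon=\{x:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}$.

1. With $C$ depending only on $\Omega,a_*,a^*,g_*,g^*,\|f\|_{L^1(\Omega)},\|F\|_1$,
$$\|D^su_s-Du_1\|_2^2\le C\Big(\sqrt{1-s}+\int_{S_{\sqrt{1-s}}}|F|\Big).$$
Hence, as $s\to1$, $D^su_s\to Du_1$ in $L^p$ for all $1\le p<\infty$, and $u_s\to u_1$ uniformly.
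2. If $A$ is symmetric and $\operatorname{div}F$ is a finite measure, then
$$\|D^su_s-Du_1\|_2\le C\sqrt{1-s},$$
where $C$ also depends on $|\operatorname{div}F|(\mathbb R^N)$.
3. With a constant depending only on these quantities, $\sqrt{1-s}$ in part 2 cannot be replaced by $o(\sqrt{1-s})$.
4. Let $g\equiv1$, $F=0$, $A$ be Lipschitz, and $f\in H^\beta(\mathbb R^N)$ for some $\beta>0$. The local problem has a unique multiplier $\lambda_1\in L^1(\Omega)\cap L^2_{\rm loc}(\Omega)$. Any family of $L^1$ multipliers $\lambda_s$ converges to $\lambda_1$ weakly in $L^1(\Omega)$ as $s\to1$.

Theorem C(1) needs nothing beyond the hypotheses of [1]. I do not claim that its bound is optimal, and I do not treat the lower-order terms of [2].

Two nonlocal effects drive Theorem A. First, pushing $u$ a distance $t$ into $\Omega$ costs $o(t^{1-s})$ but opens a gap of order $t^{1-s}$ in the constraint outside $\Omega$. This excludes mass on $\partial\Omega$. Second, $u$ increases strictly along the transport rays of $I_{1-s}u$, so no ray joins two boundary points.

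Several ideas are borrowed. The passage between $v$ and $I_\alpha v$ is used systematically in [10]. Localised translations in Lipschitz domains are in the spirit of [15]. The estimate along rays adapts the theory of transport densities [14, Chapter 4]. Theorem C uses the comparison scheme of Falk [9] and, as in [5], a comparison of energies.

## 2. Preliminaries

Let $s<1$. Write $I=I_\alpha$, with kernel $\gamma_\alpha|x|^{\alpha-N}$, and let $\mathcal K$ be the gradient of this kernel. The inverse of $I$ is $L=(-\Delta)^{\alpha/2}$:
$$Lw(x)=c_\alpha\int\frac{w(x)-w(x+z)}{|z|^{N+\alpha}}\,dz .$$
This integral converges absolutely for bounded Lipschitz $w$. We have $ILz=z$ for compactly supported Lipschitz $z$. Both $\gamma_\alpha$ and $c_\alpha$ equal $\alpha|S^{N-1}|^{-1}(1+O(\alpha))$ as $\alpha\to0$.

A constant is *uniform* if it can be chosen independent of $s\in[3/4,1)$. We use the notation
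$$d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega),\qquad T_\tau(a)=\max(-\tau,\min(a,\tau)),\qquad Q(W)=\int AW\cdot W.$$
Splitting the kernel at $|x|=1$ gives, with uniform constants,
$$\|Ih\|_\infty\le C(\|h\|_\infty+\alpha\|h\|_1),\qquad \|Ih\|_2\le C(\|h\|_2+\|h\|_1), \tag{2.1}$$
the second inequality for $\alpha\le1/4$.

**Lemma 1.** Let $v\in X_s$ with $\|D^sv\|_\infty\le1$, and let $w=Iv$. Then $w$ is $1$-Lipschitz, vanishes at infinity, and $v=Lw$. With uniform constants,
$$|v(x)-v(y)|\le C|x-y|^s,\qquad \|w-v\|_\infty\le C\alpha,\qquad |D^sv(x)|\le C\alpha\int_\Omega\frac{dy}{|x-y|^{N+s}}\quad(x\notin\overline\Omega).$$
In particular $\|D^sv\|_1\le C$, and there is a uniform $R$ with $\overline\Omega\subset B_R$ and $|D^sv|\le\frac12$ outside $B_R$.

*Proof.* We have $Dw=D^sv$, and $w$ decays because $v$ has compact support. For test functions $\varphi$, $\int wL\varphi=\int v\,IL\varphi=\int v\varphi$, so $v=Lw$. Hence
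$$|v(x)-v(y)|\le 2c_\alpha\int\min(|z|,|x-y|)\,|z|^{-N-\alpha}dz\le C|x-y|^s .$$
Thus $|v|\le Cd^s\le C$. Next,
$$w(x)=\frac{\gamma_\alpha|S^{N-1}|}{\alpha}v(x)+\gamma_\alpha\int_{|z|<1}\frac{v(x+z)-v(x)}{|z|^{N-\alpha}}dz+\gamma_\alpha\int_{|z|>1}\frac{v(x+z)}{|z|^{N-\alpha}}dz=v(x)+O(\alpha).$$
Finally, $D^sv=\mathcal K*v$ outside $\overline\Omega$, and $|\mathcal K(x)|\le C\alpha|x|^{-N-s}$. ∎

**A smoothing operator.** Let $U\Subset\Omega$ be open, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline U$. For $\varphi\in L^1(U)$ put
$$e_\varphi(x)=c_\alpha(1-\chi(x))\int_U\frac{\varphi(y)\,dy}{|x-y|^{N+\alpha}},\qquad G\varphi=Ie_\varphi .$$
Each derivative of $e_\varphi$ is bounded in $L^1\cap L^\infty$ by a uniform multiple of $\|\varphi\|_1$. So $G\varphi$ is smooth, and by (2.1)
$$\|G\varphi\|_\infty+\|DG\varphi\|_\infty\le C\|\varphi\|_1 \tag{2.2}$$
with a uniform $C$. For $\varphi\in C_c^\infty(U)$ we have $\chi L\varphi=L\varphi+e_\varphi$. Therefore
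$$\chi L\varphi\in C_c^\infty(\Omega),\qquad I(\chi L\varphi)=\varphi+G\varphi. \tag{2.3}$$

**Quoted results.** We use three classical facts.

**(R)** *Riesz's mean value formula* [11, Chapter I]. If $W$ is bounded and smooth and $LW=0$ in $B_{2t}(x)$, then $W(x)=\int_{|z|>t}p_t(z)W(x+z)\,dz$. Here $p_t(z)=C_{N,\alpha}\,t^\alpha(|z|^2-t^2)^{-\alpha/2}|z|^{-N}$ is a probability density on $\{|z|>t\}$.

**(S)** *Structure of minimal flows* ([16], [13], [14, §4.2]). Let $\nu$ be a finite signed measure. Let $\Lambda$ have least mass among vector measures supported in $\overline B_R$ with $-\operatorname{div}\Lambda=\nu$ in $\mathbb R^N$. Then there is a measure $\pi\geq0$ on $\overline B_R\times\overline B_R$, with first marginal $\nu^-$ and second marginal $\nu^+$, such that $|\Lambda|=\int\mathcal H^1|_{[x,y]}\,d\pi(x,y)$.

**(DL)** *Renormalisation* [8, Lemma II.1]. If $V\in H^1_{\rm loc}(\Omega)$, $\rho\in L^2_{\rm loc}(\Omega)$ and $\operatorname{div}(\rho V)=0$, then the mollifications of $\rho$ satisfy $\operatorname{div}(\rho_\varepsilon V)\to0$ in $L^1_{\rm loc}$. Multiplying by $\operatorname{sign}\rho_\varepsilon$ and passing to the limit gives $\operatorname{div}(|\rho|V)=0$.

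## 3. Proof of Theorem A

Assume the hypotheses of Theorem A. In the next lemma $s$ is fixed.

**Lemma 2.** Let $v\in\mathbb K_s$. For small $t>0$ there is $\phi_t\in C_c^\infty(\Omega)\cap\mathbb K_s$, vanishing on $\{d<2t\}$, such that $\phi_t\to v$ in $H^s$ and
$$\|\phi_t-v\|_{H^{-\alpha}}+\|I(\phi_t-v)\|_\infty=o(t^\alpha),\qquad Q(D^s\phi_t)\le Q(D^sv)+o(t^\alpha).$$

*Proof.* Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\eta_j)$ on $\mathbb R^N$ and vectors $b_j$ with the following properties. Each $\eta_j$ is constant near infinity, and $d(x+tb_j)\ge3t$ for $x\in\overline\Omega\cap\operatorname{supp}\eta_j$ and small $t$.

Let $P_j$ be convolution with a smooth probability density supported in $B_t(tb_j)$, and put $\psi_t=\sum_jP_j(\eta_jv)$. Then $\psi_t\in C_c^\infty(\Omega)$ vanishes on $\{d<2t\}$, and $\psi_t\to v$ in $H^s$. Since $-\alpha=s-1$, also $\|\psi_t-v\|_{H^{-\alpha}}\le Ct$.

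Write $W=D^sv$. We have $D^s(\eta_jv)=\eta_jW+R_jv$, where
$$R_jv(x)=\int \mathcal K(x-y)\big(\eta_j(y)-\eta_j(x)\big)v(y)\,dy,\qquad \sum_jR_j=0 .$$
The kernel of $R_j$ is bounded by $C\min(|x-y|^{\alpha-N},|x-y|^{-N-s})$. Its $x$-gradient is bounded by $C|x-y|^{\alpha-N-1}$. Hence $R_j$ is bounded on $L^p$ for $p=2,\infty$. Splitting the integral at $|x-y|=2|z|$ gives
$$\|R_jv(\cdot+z)-R_jv\|_p\le C|z|^\alpha\|v\|_p .$$
If $v$ is replaced by a function in $C_c^\infty(\mathbb R^N)$, the left side is $O(|z|)$. Our $v$ is continuous with compact support, so it is a limit of such functions in $L^2\cap L^\infty$. Therefore the left side is $o(|z|^\alpha)$. It follows that
$$D^s\psi_t=\sum_j\eta_jP_jW+E_t,\qquad E_t=\sum_j\big[P_j(\eta_jW)-\eta_jP_jW+(P_j-1)R_jv\big],$$
with $\|E_t\|_2+\|E_t\|_\infty=o(t^\alpha)$.

Clearly $|\sum_j\eta_jP_jW|\le1$. Jensen's inequality and the Lipschitz continuity of $\eta_jA$ give $Q(\sum_j\eta_jP_jW)\le Q(W)+Ct$. Each $I(\eta_jv)$ is Lipschitz, so $\|I(\psi_t-v)\|_\infty\le Ct$. Now take $\phi_t=\psi_t/(1+\|E_t\|_\infty)$. ∎

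From now on put
$$w=Iu,\qquad V=Dw=D^su,\qquad m=\ell(u).$$
Let $\phi_t$ be given by Lemma 2 for $v=u$, and put $w^t=I\phi_t$ and $V^t=Dw^t$. Note that $0\le m\le C\|f\|_{L^1(\Omega)}$.

### Step 1. Fluxes

Call a vector Radon measure $\Lambda$ a *flux* if
$$|\Lambda|(\mathbb R^N)\le m\qquad\text{and}\qquad\int D^s\phi\cdot d\Lambda=\ell(\phi)\quad\forall\phi\in C_c^\infty(\Omega).$$
By (1.1), $|\ell(\phi)|\le m\|D^s\phi\|_\infty$. So a flux exists, by the Hahn–Banach theorem in $C_0(\mathbb R^N)^N$. Fix any flux and write $\Lambda=\theta\mu$, with $\mu=|\Lambda|$ and $|\theta|=1$.

We estimate
$$m-\ell(\phi_t)=\int f(u-\phi_t)+\int AV\cdot(V^t-V).$$
The first term is $o(t^\alpha)$ because $f\in H^\alpha$. The symmetric part of $A$ contributes at most $\frac12(Q(V^t)-Q(V))\le o(t^\alpha)$. For the antisymmetric part $B$ we have $\operatorname{div}(BDw)=\sum_{i,j}\partial_iB_{ij}\,\partial_jw\in L^1$. So $B$ contributes at most $C\|w^t-w\|_\infty=o(t^\alpha)$. Hence
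$$\big(m-\mu(\mathbb R^N)\big)+\int(1-\theta\cdot V^t)\,d\mu=m-\ell(\phi_t)\le o(t^\alpha). \tag{3.1}$$
Both terms on the left are nonnegative, and $|\theta-V^t|^2\le2(1-\theta\cdot V^t)$. Therefore
$$\mu(\mathbb R^N)=m,\qquad V^t\to\theta\ \text{ in }L^2(\mu). \tag{3.2}$$

### Step 2. There is no mass outside the open set $\Omega$

Let $x\in B_R\setminus\Omega$. Then $LV^t=D\phi_t=0$ in $B_{2t}(x)$. The set $\{|z|>2R\}$ has $p_t$-measure at least $2ct^\alpha$ for some $c>0$. On this set $|V^t(x+z)|\le\frac12$, by Lemma 1. So (R) gives $|V^t(x)|\le1-ct^\alpha$.

For small $t$ the same bound holds outside $B_R$. By (3.1), $ct^\alpha\mu(\mathbb R^N\setminus\Omega)\le o(t^\alpha)$. Thus $\mu(\mathbb R^N\setminus\Omega)=0$.

### Step 3. A local equation

The finite measure $\Sigma=AV\,dx+\Lambda$ satisfies $\int D^s\phi\cdot d\Sigma=\int f\phi$ for $\phi\in C_c^\infty(\Omega)$. Take $\phi=\chi L\varphi$ as in (2.3). Then
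$$\int D\varphi\cdot d\Sigma=\int L(\chi f)\,\varphi-\int DG\varphi\cdot d\Sigma\qquad\forall\varphi\in C_c^\infty(U). \tag{3.3}$$
Here $L(\chi f)\in L^2$ because $f\in H^\alpha$. By (2.2), the last term is bounded by $C\|\varphi\|_1$. Hence
$$-\operatorname{div}\Sigma=h\ \text{ in }\Omega,\qquad h\in L^2_{\rm loc}(\Omega),\qquad h-L(\chi f)\in L^\infty(U). \tag{3.4}$$

### Step 4. If $A\not\equiv0$, then $V\in H^1_{\rm loc}(\Omega)$

Let $k_\varepsilon$ be the probability density proportional to $|z|^{1-N}1_{B_\varepsilon}(z)$, and write $\bar v=k_\varepsilon*v$. For Lipschitz $v$ and any $p\in\mathbb R^N$, integration along radii gives
$$|v(x)-\bar v(x)|\le\varepsilon\int|Dv(x+z)-p|\,k_\varepsilon(z)\,dz. \tag{3.5}$$
We may subtract $p$ because $k_\varepsilon$ is even.

Take $v=w^t$ and $p=D\bar v(x)$. By Cauchy–Schwarz, the right side of (3.5) is at most $\varepsilon(1-|p|^2)^{1/2}$. Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and put $\varphi=\eta^2(v-\bar v)$. Then
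$$|V^t-D\varphi|\le1-\eta^2(1-|p|)+2\varepsilon\eta|D\eta|\sqrt{2(1-|p|)}\le1+2\varepsilon^2|D\eta|^2 .$$
So $\theta\cdot D\varphi\ge\theta\cdot V^t-1-2\varepsilon^2|D\eta|^2$. Test (3.4) with $\varphi$ and let $t\to0$, using (3.1). We obtain
$$\int\eta^2AV\cdot(V-\bar V)\le C\|\eta(w-\bar w)\|_2+C\varepsilon^2 . \tag{3.6}$$

Put $\Delta_zV=V(\cdot+z)-V$ and $\mathcal E=\iint\eta^2|\Delta_zV|^2k_\varepsilon(z)\,dx\,dz$. By (3.5) with $p=V(x)$, we have $\|\eta(w-\bar w)\|_2\le\varepsilon\mathcal E^{1/2}$. For $|z|\le\varepsilon$ we have $|\Delta_z(\eta^2A)|\le C(\varepsilon\eta+\varepsilon^2)$. So the left side of (3.6) is
$$\frac12\iint\Delta_z(\eta^2AV)\cdot\Delta_zV\;k_\varepsilon(z)\,dx\,dz\ \ge\ \frac{a_*}2\mathcal E-C\varepsilon\mathcal E^{1/2}-C\varepsilon^2 .$$
Therefore $\mathcal E\le C\varepsilon^2$, and hence $\iint|\Delta_z(\eta V)|^2k_\varepsilon\le C\varepsilon^2$. Plancherel's theorem and Fatou's lemma give $\|\eta V\|_{H^1}\le C$. This proves A(2).

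In both cases of the theorem we now have
$$q:=-\operatorname{div}\Lambda=h+\operatorname{div}(AV)\in L^2_{\rm loc}(\Omega).$$

### Step 5. The measure $\mu$ has a density in $L^2_{\rm loc}(\Omega)$

Call a segment $[x,y]\subset B_R$ a *ray* if $w(y)-w(x)=|y-x|>0$. Subsegments of rays are rays. On a ray,
$$u(y)-u(x)=c_\alpha\int\frac{|y-x|-\big(w(y+z)-w(x+z)\big)}{|z|^{N+\alpha}}\,dz\ \ge\ \kappa|y-x|, \tag{3.7}$$
where $\kappa=\frac{c_\alpha}2\int_{|z|>2R}|z|^{-N-\alpha}dz$. Indeed, the numerator is nonnegative, and it is at least $|y-x|/2$ for $|z|>2R$. The constant $\kappa$ has a uniform positive lower bound.

Fix a compact $E\subset\Omega$. Put $r=\frac12\min_Ed$ and $\delta=r/\operatorname{diam}\Omega<\frac12$. Choose an open $U\Subset\Omega$ containing
$$\{\operatorname{dist}(\cdot,E)\le r\}\cup\{|u|\ge\kappa r\}.$$
Since $|u|\le Cd^s$, this is possible, with $U$ independent of $s\ge3/4$. Let $\eta\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ on $U$.

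*Decomposition into rays.* The distribution $\nu=-\operatorname{div}(\eta\Lambda)=\eta q-(\theta\cdot D\eta)\mu$ is a finite measure, equal to $q\,dx$ on $U$. By (3.2),
$$\int w\,d\nu=\lim_{t\to0}\int w^t\,d\nu=\lim_{t\to0}\int\eta\,V^t\cdot\theta\,d\mu=\int\eta\,d\mu .$$
Any vector measure with divergence $-\nu$ has mass at least $\int w^t\,d\nu$. So $\eta\Lambda$ has least mass, and (S) gives
$$\eta\mu=\int\mathcal H^1|_{[x,y]}\,d\pi(x,y). \tag{3.8}$$
Then $\int(w(y)-w(x))\,d\pi=\int w\,d\nu=\int|y-x|\,d\pi$. Also $x\neq y$ for $\pi$-a.e. pair, because $\nu^+\perp\nu^-$. Hence $\pi$-a.e. segment is a ray.

*A ray that meets $E$ has an endpoint in $U$.* Otherwise its length would exceed $2r$ while $u(y)-u(x)<2\kappa r$, contradicting (3.7).

Suppose now that $(1-a)x+ay\in E$ with $a\in[0,1]$. If $a<\delta$ then $x\in U$, and if $a>1-\delta$ then $y\in U$. So in all cases either $x\in U$ and $a\le1-\delta$, or $y\in U$ and $a\ge\delta$. For Borel $\varphi\ge0$ vanishing outside $E$, (3.8) gives $\int\varphi\,d\mu\le J+J'$, where
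$$J=\int_{\{x\in U\}}\int_0^{(1-\delta)|y-x|}\varphi\Big(x+\tau\frac{y-x}{|y-x|}\Big)\,d\tau\,d\pi$$
and $J'$ is the same expression with $x$ and $y$ exchanged.

*Estimate of $J$.* On $U$ the first marginal of $\pi$ is $q^-dx$. So for $\pi$-a.e. pair with $x\in U$, $w$ is differentiable at $x$, and $V(x)=(y-x)/|y-x|$.

For $b>0$, let $Y_b$ be the set of differentiability points $x$ with $|V(x)|=1$ and $w(x+bV(x))=w(x)+b$. For $x,x'\in Y_b$, the Lipschitz bound on $w$ gives
$$2b\le|x+bV(x)-x'|+|x'+bV(x')-x| .$$
The sum of the squares of these two terms is then at least $2b^2$. This means that
$$|x-x'|^2+b\,(x-x')\cdot(V(x)-V(x'))\ge0 .$$
So, for $\tau=(1-\delta)b$, the map $\Phi_\tau(x)=x+\tau V(x)$ satisfies $|\Phi_\tau(x)-\Phi_\tau(x')|\ge\delta|x-x'|$ on $Y_b$. Hence $\int_{Y_b}\varphi^2\circ\Phi_\tau\le\delta^{-N}\int\varphi^2$, and
$$J\le\int_0^{\operatorname{diam}\Omega}\!\!\int_{U\cap Y_{\tau/(1-\delta)}}(\varphi\circ\Phi_\tau)\,q^-\,dx\,d\tau\le(\operatorname{diam}\Omega)\,\delta^{-N/2}\|q\|_{L^2(U)}\|\varphi\|_2 .$$
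The same argument applied to $-w$ bounds $J'$. Together with Step 2, this shows that $\mu=\lambda\,dx$, where $\lambda\in L^1$ vanishes outside $\Omega$ and
$$\|\lambda\|_{L^2(E)}\le2(\operatorname{diam}\Omega)\,\delta^{-N/2}\|q\|_{L^2(U)} . \tag{3.9}$$

We record two by-products. By (3.7), a ray meets $\{u=0\}$ at most once. Also, $|V|=1$ at any endpoint of a ray at which $w$ is differentiable. Since $E$ was arbitrary,
$$\lambda=0\ \text{ a.e. on }\{u=0\},\qquad q=0\ \text{ a.e. on }\Omega\cap\{|V|<1\}. \tag{3.10}$$

### Step 6. Proof of A(1)

We have $V^t\to V$ in $L^2(dx)$, $V^t\to\theta$ in $L^2(\mu)$, and $\mu\ll dx$. So $\theta=V$ $\mu$-a.e. Thus $\Lambda=\lambda V\,dx$ and $\lambda(1-|V|)=0$. The equation in (1.2) holds for $v\in C_c^\infty(\Omega)$. It extends to $X_s$ by Lemma 2 and dominated convergence.

Now let $\lambda^*$ be a charge multiplier. Then $\langle\lambda^*,1\rangle=\langle\lambda^*,|V|^2\rangle=m$. So $\Psi\mapsto\langle\lambda^*,V\cdot\Psi\rangle$, for $\Psi\in C_0(\mathbb R^N)^N$, defines a flux $\Lambda$. The Radon measure representing $\lambda^*$ on $C_0(\mathbb R^N)$ dominates $|\Lambda|$ and has mass at most $m$. By (3.2) it equals $|\Lambda|=\lambda\,dx$.

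This proves A(1). In particular, Steps 1–5 apply to every $L^1$ multiplier.

### Step 7. Proof of A(3)

Let $\lambda,\lambda'$ be $L^1$ multipliers, with associated $q,q'$, and put $\rho=\lambda-\lambda'$. Subtracting the two identities (3.3) gives, for a.e. $y\in U$,
$$(q-q')(y)=-c_\alpha\int D_x\Big[\frac{1-\chi(x)}{|x-y|^{N+\alpha}}\Big]\cdot I(\rho V)(x)\,dx .$$
Here $I(\rho V)\in L^1+L^\infty$, and $x$ stays at a positive distance from $U$. So $q-q'$ is real analytic in the connected set $\Omega$.

Suppose that $\Omega\cap\{|V|<1\}$ has positive measure. Then (3.10) forces $q=q'$, that is, $\operatorname{div}(\rho V)=0$ in $\Omega$. By (DL), $\operatorname{div}(|\rho|V)=0$ in $\Omega$.

The Lipschitz functions
$$u^{(r)}(x)=c_\alpha\int_{|z|>r}\frac{w(x)-w(x+z)}{|z|^{N+\alpha}}\,dz$$
converge uniformly to $u$ as $r\to0$. For $r<2R$ and a.e. $x\in\Omega$ with $|V(x)|=1$,
$$V\cdot Du^{(r)}(x)=c_\alpha\int_{|z|>r}\frac{1-V(x)\cdot V(x+z)}{|z|^{N+\alpha}}\,dz\ge\kappa .$$
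If $\|u^{(r)}-u\|_\infty<\varepsilon$, then $u^{(r)}-T_{2\varepsilon}(u^{(r)})$ has compact support in $\Omega$. Testing $\operatorname{div}(|\rho|V)=0$ with this function gives $\rho=0$ a.e. on $\{|u|\ge3\varepsilon\}$. Letting $\varepsilon\to0$ and using (3.10), we get $\rho=0$.

It remains to verify the positive measure condition. If $N\le2$, or if $f\in C^{0,\beta}_{\rm loc}(\Omega)$ with $\beta>\alpha$, then $h\in L^N_{\rm loc}(\Omega)$ by (3.4).

Suppose that $|V|=1$ a.e. in $\Omega$. After a change of sign we may assume $M=\max w>0$. At a maximum point of $w$ we have $u=Lw>0$, so all maximum points lie in $\Omega$. Hence $O_\varepsilon=\{w>M-\varepsilon\}\Subset\Omega$ for small $\varepsilon$. This set contains a ball of radius $\varepsilon$, and $|O_\varepsilon|\to|\{w=M\}|=0$. Testing (3.4) with $(w-M+\varepsilon)_+$ gives
$$a_*|O_\varepsilon|\le\varepsilon\|h\|_{L^N(O_\varepsilon)}|O_\varepsilon|^{1-1/N}\le C\|h\|_{L^N(O_\varepsilon)}|O_\varepsilon| .$$
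This is false for small $\varepsilon$. Theorem A is proved. ∎

## 4. Proof of Theorem B

In both cases we construct a solution $u$ with $\ell(u)>0$ whose contact set $\{|D^su|=g\}$ is Lebesgue null. A function satisfying (1.2) would then vanish a.e., and this would force $\ell(u)=0$.

**Part 1.** Let $\mathcal C_0\subset[0,1]$ be the Cantor set whose $n$-th stage consists of $2^n$ intervals of length $2^{-n}/(n+1)$. Put $\mathcal C=\mathcal C_0\times[0,1]^{N-2}\subset\mathbb R^{N-1}$. This set is null. For every $\varepsilon\in(0,1)$, its natural probability measure gives mass at most $C_\varepsilon t^{N-1-\varepsilon}$ to balls of radius $t$.

Choose $b\in C_c^\infty(\mathbb R^{N-1})$ with $0\le b\le1$ and $\{b=1\}=\mathcal C$. Taylor's formula for the nonnegative function $1-b$ gives $|Db|^2\le C_b(1-b)$. Choose $a\in C_c^\infty(\mathbb R)$ with $|a'|\le1$, with $a'=1$ on an open interval $J$, and with $C_b\|a\|_\infty^2\le\frac12$. Then $\varphi(x)=a(x_1)b(x')$ satisfies
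$$|D\varphi|^2\le b+\tfrac12(1-b),\qquad D\varphi=e_1\ \text{ on }J\times\mathcal C .$$

Assume $0\in U\Subset\Omega$, and let $\chi$ and $G$ be as in Section 2. Let $\eta\in C_c^\infty(\mathbb R^N)$ equal $1$ near $\operatorname{supp}\varphi$. Put $\varphi_r=r\varphi(\cdot/r)$ and $\eta_r=\eta(\cdot/r)$. By (2.2), the operator $\eta_rG$ has norm $O(r^N)$ on $L^1(U)$. So for small $r$ there is $\psi$ with
$$\psi+\eta_rG\psi=\varphi_r,\qquad\|\psi\|_1=O(r^{N+1}).$$
The equation shows that $\psi\in C_c^\infty(U)$. By (2.3), the function $u=\chi L\psi\in C_c^\infty(\Omega)$ satisfies
$$Iu=\varphi_r+(1-\eta_r)G\psi .$$
The two terms have disjoint supports, and the gradient of the second is $O(r^N)$. Fix $r$ small. Then $u\in\mathbb K_s$, its contact set is null, and $D^su=e_1$ on $r(J\times\mathcal C)$.

Let $\nu$ be the natural probability measure on $r\mathcal C$. Take $0\le\xi\in C_c^\infty(rJ)$ with $\int\xi=1$, and put $\omega=\xi'(x_1)\,dx_1\otimes\nu$. Then $|\omega|(B_t(x))\le C_\varepsilon t^{N-\varepsilon}$. For $\varepsilon<\alpha$, summing over dyadic annuli gives
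$$\int_{B_{3t}(x)}\frac{d|\omega|(y)}{|x-y|^{N-\alpha}}+t\int_{\mathbb R^N\setminus B_{2t}(x)}\frac{d|\omega|(y)}{|x-y|^{N+1-\alpha}}\le C_\varepsilon t^{\alpha-\varepsilon}.$$
So $I\omega\in C^{0,\beta}$ for all $\beta<\alpha$.

Let $f$ be $(-\Delta)^su-I\omega$ multiplied by a smooth cutoff equal to $1$ on $\Omega$. Then $f\in C^{0,\beta}\cap H^\beta$ for all $\beta<\alpha$. For $v\in\mathbb K_s$, the function $Iv$ is $1$-Lipschitz on every line, so
$$\ell(v)=-\int Iv\,d\omega=\iint\xi(x_1)\,\partial_1(Iv)(x_1,x')\,dx_1\,d\nu(x')\le1=\ell(u).$$
Thus $u$ solves (1.1), and $\ell(u)>0$.

**Part 2.** Take $0\le u\in C_c^\infty(\Omega)$ with $u\not\equiv0$, and put $V=D^su$. Let $x_0$ lie outside the convex hull of $\overline\Omega$. Then $V(x_0)=(\mathcal K*u)(x_0)\ne0$. Define
$$g(x)^2=|V(x)|^2+\frac{|x-x_0|^2}{1+|x-x_0|^2},\qquad f=(-\Delta)^su+V(x_0)\cdot\mathcal K(x_0-\cdot)\ \text{ near }\overline\Omega .$$
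The function $g$ is smooth, bounded, and bounded away from zero. The contact set is $\{x_0\}$. For $v\in\mathbb K_s$, $D^sv$ is continuous near $x_0$. Therefore
$$\ell(v)=V(x_0)\cdot D^sv(x_0)\le|V(x_0)|^2=\ell(u).\qquad ∎$$

## 5. Proof of Theorem C

All constants in this section are uniform. By Lemma 1 we may assume that $\alpha$ is small. The main tool turns a local competitor into a fractional one, and places the large part of the error where the local gradient vanishes.

**Lemma 3.** There are $M,C\geq1$, depending only on $\Omega,g_*,g^*$, such that the following holds for small $\alpha$. Let $z$ be $2g^*$-Lipschitz and vanish on $\{d\le2M\alpha\}$. Then there is $v\in X_s$ with $D^sv=Dz-Z$, where
$$\|Z\|_\infty\le g_*,\qquad\|Z\|_2\le C\sqrt\alpha,\qquad\|Iv-z\|_\infty+\|v-z\|_\infty\le C\alpha,$$
$$|Z|\le C\alpha\ \text{ on }\{d\ge2M\alpha\},\qquad|Z|\le C\sqrt\alpha\ \text{ on }\{\operatorname{dist}(\cdot,\Omega)\ge\sqrt\alpha\}.$$

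*Proof.* Let $M\geq1$ and $\rho=M\alpha\le1$. The constants below do not depend on $M$. Put
$$e=(1-d/\rho)_+\,Lz,\qquad v=Lz-e,\qquad Z=IDe .$$
Suppose $d(x)\le\rho$. Then $z$ vanishes on $B_\rho(x)$, and $|z(y)|\le C\min(1,|x-y|)$. From $Lz(x)=-c_\alpha\int_\Omega z(y)|x-y|^{-N-\alpha}dy$ we get
$$|Lz(x)|\le C\alpha(1+|x|)^{-N-\alpha},\qquad|DLz(x)|\le C\alpha\rho^{-1/2}(1+|x|)^{-N-1}.$$
For the second bound we used $1\le\rho^{-1/2}|x-y|^{1/2}$ and $\alpha\le\frac14$. Therefore $\|e\|_\infty\le C\alpha$, $\|e\|_1\le C$, and
$$|De|\le\frac CM1_{\{0<d<\rho\}}+C\alpha\rho^{-1/2}(1+|x|)^{-N-1}. \tag{5.1}$$
Since $Lz\in H^s$, $e\in H^1$, and $v=0$ outside $\Omega$, we have $v\in H^s_0(\Omega)$. Also $Iv=z-Ie$, so $D^sv=Dz-Z$.

We have $|\{0<d<\rho\}|\le C\rho$ and $\alpha\rho^{-1/2}\le\min(1/M,\sqrt\alpha)$. So (2.1) and (5.1) give $\|Z\|_\infty\le C/M$ and $\|Z\|_2\le C\sqrt\alpha$. Fix $M$ with $C/M\le g_*$. By (2.1), $\|Iv-z\|_\infty\le C\alpha$. By Lemma 1, $\|Iv-v\|_\infty\le C\alpha$.

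If $d(x)\ge2\rho$, then $e$ vanishes on $B_\rho(x)$. So $|Z(x)|=|\mathcal K*e(x)|\le C\alpha^2\rho^{-s}\le C\alpha$. If $\operatorname{dist}(x,\Omega)\ge\sqrt\alpha$, then (5.1) gives $|Z(x)|\le C\alpha\log(1/\alpha)+C\sqrt\alpha$. ∎

Write $w_s=Iu_s$, $V_s=D^su_s$ and $V_1=Du_1$. Choose $\tau=C\alpha$ such that $|w_s|\le\tau$ outside $\Omega$ (Lemma 1) and $|u_1|\le\tau$ on $\{d\le2M\alpha\}$. Let $\zeta$ be Lipschitz, with $0\le\zeta\le1$ and $\zeta=1$ on $\{d\le2M\alpha\}$. Put
$$y=w_s-\zeta T_\tau(w_s),\qquad z=u_1-\zeta T_\tau(u_1).$$
Then $y\in X_1$, $z$ vanishes on $\{d\le2M\alpha\}$, and $|Dy|,|Dz|\le g+\tau|D\zeta|$. For both choices of $\zeta$ below, Lemma 3 applies to $z$. It gives $v\in X_s$ with
$$|D^sv|\le g+\tau\|D\zeta\|_\infty+C\alpha .$$

**Proof of C(1).** Let $\varepsilon=\sqrt\alpha$ and $\zeta=\min(1,(2-2d/\varepsilon)_+)$. Dividing $y$ and $v$ by $1+C\varepsilon$ gives $\tilde y\in\mathbb K_1$ and $\tilde v\in\mathbb K_s$. Outside $\Omega\cup S_\varepsilon$ we have $|V_s|\le C\alpha\varepsilon^{-s}\le C\varepsilon$, by Lemma 1. Together with Lemma 3, this gives
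$$|\tilde y-u_s|+|\tilde v-u_1|\le C\varepsilon,\qquad|D\tilde y-V_s|+|D^s\tilde v-V_1|\le C(\varepsilon+1_{S_\varepsilon}).$$
Test the fractional inequality with $\tilde v$ and the local one with $\tilde y$, and add:
$$Q(V_s-V_1)\le\int(AV_s-F)\cdot(D^s\tilde v-V_1)+\int(AV_1-F)\cdot(D\tilde y-V_s)+\int_\Omega f\,(u_s-\tilde y+u_1-\tilde v).$$
The fields $V_s$ and $V_1$ are bounded in $L^1\cap L^\infty$, and $|S_\varepsilon|\le C\varepsilon$. So the right side is at most $C\varepsilon+C\int_{S_\varepsilon}|F|$, as claimed.

Convergence in $L^p$ follows from the uniform bound on $V_s$ and its decay in Lemma 1. The functions $w_s-u_1$ are uniformly Lipschitz, are $O(\alpha)$ outside $\Omega$, and their gradients tend to $0$ in $L^2$. So they tend to $0$ uniformly. By Lemma 1, so does $u_s-u_1$. ∎

**Proof of C(2).** Now $u_s$ minimises
$$\mathcal J_s(v)=\tfrac12Q(D^sv)-\int_\Omega fv-\int F\cdot D^sv$$
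on $\mathbb K_s$. Moreover $|\int F\cdot D\psi|\le C\|\psi\|_\infty$ for bounded Lipschitz $\psi$.

Take $\zeta\equiv1$. Then $y\in\mathbb K_1$ and $v/(1+C\alpha)\in\mathbb K_s$. Since $|Z|\le C\alpha$ a.e. where $Dz\neq0$,
$$Q(D^sv)=Q(Dz)-2\int ADz\cdot Z+Q(Z)\le Q(V_1)+C\alpha .$$
With the uniform bounds on $v-u_1$ and $Iv-u_1$, this gives
$$\mathcal J_s(u_s)\le\mathcal J_1(u_1)+C\alpha .$$
In the other direction, $Dy=V_s1_{\{|w_s|>\tau\}}$, so $Q(V_s)=Q(Dy)+Q(V_s-Dy)$. Also $|y-w_s|+|y-u_s|\le C\alpha$. Using the local variational inequality,
$$\mathcal J_s(u_s)\ge\mathcal J_1(y)+\tfrac12Q(V_s-Dy)-C\alpha\ge\mathcal J_1(u_1)+\tfrac12Q(Dy-V_1)+\tfrac12Q(V_s-Dy)-C\alpha .$$
The two bounds give $\|V_s-V_1\|_2^2\le C\alpha$. ∎

**Proof of C(3).** Let $\Omega=(-1,1)$, $A=1$ and $f=0$. We construct $g$ and $F$ that depend on $s$ but obey uniform bounds.

Let $z$ be odd, equal to $\min(x,1-x)$ on $[0,1]$, and zero outside $\Omega$. Put $W=D^sz=Iz'$ and $P=\{\pm\frac12,\pm1\}$. We use three facts.

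* $\|W\|_\infty\le C_1$ for some $C_1\ge1$. Also $\|W\|_1+\|W'\|_1\le C$, because $W'=Iz''$, $z''$ is a finite sum of Dirac masses, and $|W'|\le C|x|^{-2}$ for $|x|\geq2$.
* $W=z'+O(\alpha\log\frac1\alpha)$ at points of $\Omega$ at distance at least $\alpha$ from $P$.
* The number $b=\int_\Omega W=2\gamma_\alpha\int_0^1z(x)\big[(1-x)^{\alpha-1}-(1+x)^{\alpha-1}\big]dx$ satisfies $\alpha/C\le b\le C\alpha$.

Define
$$J=\{x\in\Omega:\operatorname{dist}(x,P)<\alpha+b\},\qquad g=\max(|W|,\tfrac12),\qquad F=W+2C_1z'1_{\Omega\setminus J}.$$
Then $g_*=\frac12$, and $g^*$, $\|F\|_1$ and $|F'|(\mathbb R)$ are bounded uniformly. On $\Omega\setminus J$ we have $W=gz'$ with $|z'|=1$. So $(F-W)(D^sv-W)\le0$ for all $v\in\mathbb K_s$, and $u_s=z$.

We have $W+g\ge0$ everywhere, and $W+g\ge1$ on $(\frac12-\alpha-b,\frac12-\alpha)\subset J$. So there is $c\in(0,2C_1]$ with $\int_J\min(c,W+g)=b$. Define $u\in\mathbb K_1$ by
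$$u'=W-\min(c,W+g)1_J\quad\text{in }\Omega .$$
In $\Omega$, the function $F-c-u'$ is positive only where $u'=g$, and negative only where $u'=-g$. Since $\int_\Omega c\,(v-u)'=0$ for $v\in\mathbb K_1$, it follows that $u=u_1$. Finally,
$$\|D^su_s-u_1'\|_2^2\ge b^2/|J|\ge\alpha/C.\qquad ∎$$

**Proof of C(4).** Let $\alpha\le\min(\beta,\frac14)$. The bounds in Steps 3–5 of Section 3 involve only the uniform constants of Section 2, the bounds on $A$, and $\|f\|_{H^\alpha}\le\|f\|_{H^\beta}$. Lemma 2 enters there only through limits $t\to0$ at fixed $s$. So $V_s$ is bounded in $H^1_{\rm loc}(\Omega)$, and by (3.9) $\lambda_s$ is bounded in $L^2_{\rm loc}(\Omega)$. In particular $V_1\in H^1_{\rm loc}(\Omega)$. By C(1),
$$\int\lambda_s=\int fu_s-Q(V_s)\ \longrightarrow\ m_1:=\int fu_1-Q(V_1).$$

Let $\lambda$ be a weak $L^2_{\rm loc}(\Omega)$ limit of $\lambda_s$ along a sequence $s\to1$. Then $0\le\lambda\in L^1(\Omega)$. Since $V_s\to V_1$ strongly in $L^2$, we have $\lambda(1-|V_1|)=0$.

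For $\phi\in C_c^\infty(\Omega)$, $D^s\phi\to D\phi$ uniformly [1, Proposition 4.1]. So the equation in (1.2) passes to the limit for such $\phi$. It extends to $v\in X_1$ by mollifying $v-T_\varepsilon(v)$ and using dominated convergence. Thus $\lambda$ is a local multiplier.

Taking $v=u_1$ gives $\int_\Omega\lambda=m_1$. Hence $\int_{\Omega\setminus E}\lambda_s\to\int_{\Omega\setminus E}\lambda$ for every compact $E\subset\Omega$. No mass escapes to the boundary, so the convergence is weak in $L^1(\Omega)$.

Finally, let $\rho$ be the difference of two local multipliers in $L^1(\Omega)\cap L^2_{\rm loc}(\Omega)$. By (DL), $\operatorname{div}(|\rho|V_1)=0$. Testing with $u_1-T_\varepsilon(u_1)$ and letting $\varepsilon\to0$ gives
$$\int_\Omega|\rho|=\int_\Omega|\rho|\,|V_1|^2=0 .$$
So the limit is unique, and the whole family converges. ∎
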